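# Half-line KPZ statistics of pulled fronts with weak multiplicative noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the law of the position of a pulled front whose control parameter carries weak, spatially correlated noise of strength $\varepsilon$. Up to and beyond times of order $\varepsilon^{-2}$, the position is proved to follow the boundary height of the Kardar–Parisi–Zhang (KPZ) equation on a half-line, with an error that is a power of $\varepsilon$. The $t^{1/4}$ wandering predicted by Rocco, Ebert and van Saarloos is the early part of this law, with a variance larger than theirs by a factor $\pi/\sqrt8$. It gives way to $t^{1/3}$ Tracy–Widom fluctuations. The result extends through the transition to pushed fronts, where we compute the noise-renormalized boundary parameter and obtain GSE, GOE and Gaussian regimes.

---

Fronts that invade an unstable state have been studied since the work of Fisher and of Kolmogorov, Petrovsky and Piscounov [1], and they occur throughout biology, chemistry and physics [2]. A *pushed* front is driven by its nonlinear interior. A *pulled* front is driven by its leading edge, and lags behind uniform motion by $\frac32\ln t$ in natural units [3]. At the border between the two kinds the lag is $\frac12\ln t$ [4,5]; the crossover was computed for a solvable model in [6].

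When a control parameter fluctuates in space and time, the front wanders about its mean position. For pushed fronts the root mean square wandering $\Delta(t)$ is diffusive [7]. For pulled fronts, Rocco, Ebert and van Saarloos [8] predicted $\Delta\sim t^{1/4}$. They extrapolated the solvability formula for pushed fronts, and they also viewed the logarithm of the leading edge as a KPZ interface attached to the front. Their simulations gave an exponent near $0.29$. The link with KPZ was developed in [9], and a noise-induced shift of the pushed–pulled transition was predicted in [10]. These arguments are heuristic, and none gives the law of the position.

Meanwhile the KPZ equation on a half-line has become well understood. Kardar predicted a depinning transition as the boundary parameter varies [11]. One-time distributions were found by replica methods [12], and the transition was proved in [13]. The equation has been derived from microscopic models in which a wall is present from the start [14].

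In this paper we prove that a noisy front creates such a wall itself, and we identify the boundary condition. This gives the whole crossover function for $\Delta(t)$, the law of the trajectory, and the noise-shifted location of the pushed–pulled transition.

We use the model of [8],
$$\partial_t\phi=D\,\partial_x^2\phi+\phi(1-\phi)(\bar a+\phi+\mu),\qquad \langle\mu(x,t)\mu(x',t')\rangle=2\varepsilon\,\mathcal C(x-x')\,\delta(t-t'),\tag{1}$$
read in the Stratonovich sense, with $\int\mathcal C=1$ and $\phi(x,0)=\mathbf 1_{x\le0}$. Put
$$r=\bar a+\varepsilon\mathcal C(0),\qquad b=\frac{1-2\varepsilon\mathcal C(0)}{r},\qquad N=\frac{\sqrt{Dr}}{\varepsilon},\qquad \sigma^2=\frac2N .$$
With time in units of $1/r$ and length in units of $\sqrt{D/r}$, the Itô form of (1) is
$$u_t=u_{xx}+f_b(u)+\sigma uv\,\xi,\qquad v=1-u,\qquad f_b(u)=uv(1+bu).\tag{2}$$
We take $\xi=\rho*\eta$, where $\eta$ is space-time white noise and $\rho\ge0$ is smooth, even and compactly supported, with $\int\rho=1$. The spatial covariance is $R=\rho*\rho$. All estimates are uniform under dilations of $\rho$ by factors near 1. As in [8], the position is $x_f(t)=\int_0^\infty u\,dx$, and $\Delta(t)$ is its standard deviation.

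Let $b=b_0+\beta/N$, with $b_0\in(0,2]$ fixed and $\beta$ bounded. We set $n=1$ in the pulled case $b_0<2$, which contains the case $\bar a=1$ of [8]. We set $n=0$ in the transition window $b_0=2$. In both cases $\theta=n+\frac12$.

Let $Z$ solve $\partial_\tau Z=\frac12\partial_X^2Z+Z\eta$ on $X>0$, started from a point source at the wall. The boundary condition is
$$Z=0\quad(n=1),\qquad\qquad \partial_XZ=AZ,\quad A=\frac{R(0)}2-\frac\beta4-4K\quad(n=0).\tag{3}$$
The constant $K$ is
$$K=\int_0^\infty\!ds\int dx\;U(x)\,j_s(x),\qquad j_s(x)=\big\|\rho'*\big(V^2Q_s(x,\cdot)\big)\big\|_{2}^2,\tag{4}$$
where $U=1/(1+e^x)$, $V=1-U$, and $Q_s$ is the kernel of $e^{s[\partial^2-2U(1+U)]}$. The boundary height is $h(\tau)=\lim_{X\to0}\ln(Z/Z_0)$, where $Z_0$ is the noiseless Dirichlet ($n=1$) or Neumann ($n=0$) solution. Equation (7) below makes this definition precise.

We call a quantity *negligible* if it is smaller than every power of $1/N$.

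**Theorem.** *There is a constant $x_\infty$, depending only on $b_0$, and a coupling of $u$ with $h$ such that, outside an event of negligible probability,*
$$\Big|\,x_f(t)-2t+\theta\ln t-x_\infty-h(2t/N^2)\,\Big|\le N^{-1/50}\qquad\text{for all } N^{1/4}\le t\le N^2\sqrt{\ln N}.\tag{5}$$
*For each such $t$, the left side is also $O(N^{-1/50})$ in every $L^q$. In particular,*
$$\Delta(t)=\sqrt{\operatorname{Var}h(\tau)}+O(N^{-1/50}),\qquad \tau=2t/N^2 .$$

In the units of (1), $\tau=2\varepsilon^2t/D$. For pulled fronts the limit depends neither on $\bar a$ nor on the shape of the correlator.

The mechanism is as follows. Ahead of the front, $e^{x-2t}u$ obeys a linear stochastic heat equation. The nonlinear region acts on it as a wall, and the front position follows the logarithm of its amplitude at that wall. For $b_0<2$ the wall absorbs. For $b_0=2$ it reflects, and second-order effects of the noise inside the front survive in the limit. We now prove the theorem in seven steps, and then derive its consequences.

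From here on $x$ is the coordinate in the frame moving at speed 2, in which the noise has the same law. Put
$$\psi=e^xu,\qquad L=N^{1/20},\qquad t_1=L^5,\qquad t_2=N^2\sqrt{\ln N},\qquad \Lambda=\ln^2N .$$
Fix a small $\delta>0$. We write $F\lesssim G$, or $F=\tilde O(G)$, if $|F|\le N^{C\delta}G$ for large $N$, with $C$ independent of $\delta$.

Stochastic integrals are bounded in every $L^q$ by the Burkholder inequality. All those below are Hölder continuous in $L^q$, with constants polynomial in $N$. Kolmogorov's criterion and a union bound then make each estimate uniform over polynomially large regions. This costs a factor $N^\delta$ and an event of negligible probability, and we do it without further mention.

We also cut $\xi$ off smoothly outside $|x|\le N^3$. By Gronwall's inequality and the Gaussian decay of the heat kernel, this changes $x_f$ negligibly for $t\le t_2$.

*(i) The linear problem.* Let $p_t(x)=(4\pi t)^{-1/2}e^{-x^2/4t}$, and define
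$$k_t(x,y)=p_t(x-y)+(-1)^np_t(x+y),\qquad m_t(x)=\partial_y^nk_t(x,0),\qquad \omega_t(x)=m_t(x)+N^{-10}.$$
Thus $m_t(x)$ is a constant times $x^nt^{-\theta}e^{-x^2/4t}$. For $x,y\ge0$ put
$$\Pi_s^{t,x}(y)=k_{t-s}(x,y)\,m_s(y)/m_t(x).$$
This is the density of the norm of a Gaussian vector in $\mathbb R^{2n+1}$, whose mean has length $sx/t$ and whose coordinates have variance $\ell_s^2=2s(t-s)/t$. Its supremum and total variation are at most $C/\ell_s$.

Compare two such Gaussians. Changing $x$ to $x'$ changes $\Pi$ in $L^1$ by at most $C\min(1,|x-x'|/\ell_s)$. For $x\le\sqrt t$, changing $t$ to $t'\in[t,2t]$ changes it by at most $C\min(1,(t'-t)/(t-s))$. The same bounds hold for $\ell_s\Pi(0)$. Hence, up to a logarithm,
$$\int ds\,\big[\|\Pi_s-\Pi_s'\|_2^2+|\Pi_s(0)-\Pi_s'(0)|\big]\le C\big(|x-x'|+|t-t'|^{1/2}\big).\tag{6}$$
For larger $x$ the time estimate holds with a polynomial constant.

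Let $z$ solve
$$z(t,x)=1+\sigma\!\int_0^t\!\!\int_0^\infty\!\Pi_s^{t,x}(y)\,z(s,y)\,\eta\,dy\,ds-\frac AN\int_0^t\Pi_s^{t,x}(0)\,z(s,0)\,ds .\tag{7}$$
The last term vanishes for $n=1$. After the scaling $x=NX$, $t=N^2\tau/2$, this is the mild equation for $Z/Z_0$. So $h(\tau)=\ln z(N^2\tau/2,0)$, and this defines the coupling.

Since $\ell_s^{-1}\le s^{-1/2}+(t-s)^{-1/2}$, the right side of (7) is a contraction in the norm $\sup e^{-\lambda\tau}\|z\|_q$ for large $\lambda=\lambda_q$. Thus $\|z\|_q\le2e^{\lambda_q\tau}$, and (6) gives Hölder continuity.

For a lower bound we use a Gaussian convexity argument [15]. Condition $z$ on finitely many Gaussian coordinates of $\eta$. By the Feynman–Kac formula, the result is a positive mixture of exponentials of linear functions, so its logarithm is convex. By Ehrhard's inequality, $\Phi^{-1}(\mathbb P(\ln z\le s))$ is then concave in $s$, where $\Phi$ is the normal distribution function.

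We have $\mathbb Ez\ge e^{-C(1+\tau)}$ by Jensen's inequality, and $\mathbb Ez^2\le e^{C(1+\tau)}$. By the Paley–Zygmund inequality, the concave function is at most $C\sqrt{1+\tau}$ at $s=-C(1+\tau)$. By Markov's inequality, it is at least $2C\sqrt{1+\tau}$ at $s=C'(1+\tau)$. Extrapolating and removing the conditioning gives
$$\mathbb P(\ln z\le-s)\le e^{-cs^2/(1+\tau)},\qquad s\ge C(1+\tau).\tag{8}$$
Therefore, outside a negligible event,
$$N^{-\delta}\le z\le N^\delta,\qquad |z(t,L)-z(t,0)|\lesssim\sigma L^{1/2}\qquad(t_1/2\le t\le t_2,\ x\le N^3).\tag{9}$$

We also need the effect of sources near the wall. Let $x\ge L/2$, $|y|\le\Lambda$ and $t\ge t_1/100$. Write $\dot k=k$ for $n=1$ and $\dot k=\partial_yk$ for $n=0$. Taylor expansion in $y$ gives
$$|k_{t-s}-y^nm_t(x)|\lesssim\frac{1+s}t\,\omega_t(x),\quad |\dot k_{t-s}|\lesssim t^{n-1}\omega_t(x)\quad(s\le t/2),\qquad \int_{t/2}^t|\dot k_{t-s}|\,ds\lesssim\frac{t^\theta\omega_t(x)}L .\tag{10}$$
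For the last bound, use $|\dot k_r|\lesssim x^nr^{-3/2}e^{-x^2/4t}e^{-x^2/16r}$ for $r\le t/2$. The floor $N^{-10}$ in $\omega$ absorbs the range $x\ge\Lambda\sqrt t$.

*(ii) A pathwise equation.* Let $\bar u$ be the noiseless solution with $b=b_0$, and let $U$ now be its travelling wave of speed 2, with $V=1-U$. We use the following facts from [5], where our nonlinearity is the case $\chi=b_0/2$ of Theorem 1.3.

- After translation, $U(y)=(y+O(1))e^{-y}$ as $y\to\infty$ if $n=1$. If $n=0$, then $U(y)=1/(1+e^y)$.
- $\bar u$ is steeper than $U$: it crosses each translate of $U$ once, from above. In particular $-\bar u_x\ge c\,\bar u(1-\bar u)$.
- The point where $\bar u=\frac12$ is $-\theta\ln t+O(1)$.

In the variable $H=\ln(u/v)$ the noise is additive:
$$H_t=H_{xx}+2H_x+(1-2u)\big(H_x^2-\tfrac12\sigma^2R(0)\big)+1+bu+\sigma\xi .$$
Let $Y_t=Y_{xx}+2Y_x-Y+\sigma\xi$ with $Y(0)=0$. Outside a negligible event,
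$$|Y|+|Y_x|\le\nu:=N^\delta\sigma\qquad(t\le t_2).\tag{11}$$
Define $\tilde u$ by $\ln[\tilde u/(1-\tilde u)]=H-Y$. While (11) holds, $u/\tilde u$ and $v/(1-\tilde u)$ are $1+O(\nu)$, and
$$\big|\tilde u_t-\tilde u_{xx}-2\tilde u_x-f_{b_0}(\tilde u)\big|\le C\nu\big[\tilde u_x^2+|\tilde u_x|+\tilde u(1-\tilde u)\big].\tag{12}$$

Steepness and the bound $|\bar u_x|\le C(1+t^{-1/2})$ show that drifting translates of $\bar u$ are sub- and supersolutions of (12). The comparison principle gives
$$\bar u(t,x+\vartheta)\le\tilde u(t,x)\le\bar u(t,x-\vartheta),\qquad\vartheta=C\nu(t+\sqrt t).\tag{13}$$
In particular $\psi\le e^{-|x|}$ for $|x|\ge N^3$ and $t\le t_2$. The cutoff therefore affects only negligible terms below, and we omit it from the formulas.

*(iii) Two identities at the transition.* For $n=1$ we put $\Psi=\psi$. It solves the heat equation with the source $e^x(f_b(u)-u)=O(e^xu^2)$ and the noise $\sigma\psi v\xi$.

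For $n=0$ we need a better variable. We use the shape defect $w=-u_x-uv$ of An, Henderson and Ryzhik [5], and set
$$W=-e^xw,\qquad G(u)=\tfrac13(1-v^3),\qquad J(u)=uv^3-G(u),\qquad\Psi=e^xG(u).$$
Note that $G'=v^2$, $J'=-4uv^2$ and $J=O(u^2)$. Apply Itô's formula and substitute $u_x^2=w^2-2uvu_x-u^2v^2$. This gives
$$\Psi_t=\Psi_{xx}+(e^xJ)_x+S+\sigma e^xuv^3\xi,\qquad S=2e^{-x}vW^2+\big(b-2-\sigma^2R(0)\big)e^xu^2v^3 .\tag{14}$$
Differentiating (2) gives
$$W_t=W_{xx}-PW+g+\sigma\big[(a_1\xi)_x-a_2\xi\big],\tag{15}$$
where
$$P=2u(1+u)+2w-(b-2)(2u-3u^2),\qquad g=-\big(b-2+\sigma^2R(0)\big)e^xu^2v^2,$$
$$a_1=e^xuv,\qquad a_2=2e^xu^2v .$$

Consider any equation of the form (15) on $[t',t]$ with $P\ge0$. Let $M$ be the convolution of its noise term with the free heat kernel, starting at $t'$. Applying the Feynman–Kac formula pathwise to $W-M$ gives
$$|W(t,x)|\le\mathbf E_x\big[e^{-\int P}|W(t',\cdot)|\big]+2\sup\big(|M|+|g|/P\big),\tag{16}$$
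where $\mathbf E_x$ is over an auxiliary Brownian path. Up to negligible errors, only points within $\Lambda\sqrt{t-t'}$ of $x$ matter. We need two bounds for the terms in (16).

First, if $P\ge\frac12$ on $x\le-\Lambda$ and $t-t'\ge2\Lambda$, then
$$\mathbf E_xe^{-\int P}\le C(\Lambda+x_+)(t-t')^{-1/2}+e^{-c\Lambda}.\tag{17}$$
Indeed, the first term bounds the probability of not reaching $-2\Lambda$ during the first half of the interval. A path that does reach it stays left of $-\Lambda$ for a time $\Lambda$, except with probability $e^{-c\Lambda}$.

Second, suppose $a_1$, $\partial_xa_1$ and $a_2$ are $\lesssim\mathfrak a$, and $a_2$ is negligible for $|x|>\Lambda$. Then
$$M\lesssim\sigma\mathfrak a.\tag{18}$$
For time lags $s\le1$ this follows from the smoothness of $\rho$. For $s>1$, integrate by parts and use $\|p_s'\|_2^2\le Cs^{-3/2}$ and $\|p_s\|_\infty^2\le C/s$.

*(iv) The initial stage.* We claim that there is $\alpha=\alpha(b_0)>0$ such that, while (11) holds,
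$$\psi(t,x)=\alpha m_t(x)+\tilde O(\omega_t(x)/L)\qquad(t_1/100\le t\le t_1,\ x\ge L).\tag{19}$$
Here $\vartheta\lesssim L^{-5}$, so by (13) it suffices to prove this for $\bar u$ on $x\ge L/2$.

The facts in (ii) give
$$e^x\bar u^2\le Cs^{-\theta}e^{-|x+\theta\ln s|/2}\qquad(s\ge1).$$
Write Duhamel's formula from time 1 for $\Psi(t,x)+(-1)^n\Psi(t,-x)$. Its kernel is $k$, and for $x\ge L/2$ this combination differs negligibly from $\psi$.

For $n=1$, (10) gives (19) with
$$\alpha=\int y\,\Psi(1,y)\,dy+\int_1^\infty\!\!\int y\,e^y\big(f_{b_0}(\bar u)-\bar u\big)\,dy\,ds .$$
To see that $\alpha>0$, use $f_{b_0}(u)\ge u-Cu^2$. As in [16], a positive solution of the Dirichlet heat equation on $x>0$, multiplied by a decreasing factor with a positive limit, is a subsolution for $\psi$.

For $n=0$, steepness means $w\ge0$, so $P\ge2\bar u$. Also $\psi\le Cs^{-1/2}$, and hence $|W|\le Cs^{-1/2}$ by interior regularity. Apply (16) and (17) on $[s/2,s]$, with $\ln^2s$ in place of $\Lambda$. This yields $|W|\le Cs^{-1}(\ln^2s+x_+)$ for $s\ge2$.

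Since $1-\bar u\le Ce^x\sqrt s$, we get $0\le\int S\,dx\le Cs^{-3/2}\ln^6s$, and $S$ has exponential tails in $x$. The term $(e^xJ)_x$ contributes $\tilde O(\omega_t/L)$ by (10). So (19) holds with $\alpha=\int\Psi(1,y)\,dy+\int_1^\infty\!\int S\,dy\,ds>0$.

*(v) The front follows its leading edge.* Let $T_*\le t_2$ be the first time at which (11) fails or, for $t\ge t_1/100$, one of the following fails:
$$\psi(t,x)\le N^{2\delta}\omega_t(x)\quad(x\ge L),\qquad\psi(t,L)\ge N^{-2\delta}\omega_t(L),\tag{20}$$
$$|\ln\psi(t,L)-\ln\psi(s,L)|\le L^{-1/2}\qquad(t_1/100\le s\le t\le s+L^4).\tag{21}$$
By (19), both hold with room to spare up to $t_1$. In what follows $t\le T_*$, and stochastic integrands are stopped at $T_*$.

Let $\Theta(t)$ be the average of $\ln[\psi(s,L)/L^n]$ over $s\in[t-L^4,t]$. Then
$$|\Theta'|\le L^{-9/2},\qquad|\Theta-\ln[\psi(t,L)/L^n]|\le L^{-1/2},\qquad|\Theta+\theta\ln t|\le3\delta\ln N .$$
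We claim that for $t\ge t_1/10$, with $U$ and $V$ evaluated at $x-\Theta(t)$,
$$\frac uU=1+O(L^{-1/2})\quad(x\le L),\qquad\frac vV=1+O(L^{-1/2})\quad(|x|\le\Lambda),\qquad v\le Ce^{c(x-\Theta)}\quad(x\le\Theta).\tag{22}$$

To prove this, define $q$ by $q(0)=0$ and
$$q'(y)=\frac{1}{e^{2y}U'(y)^2}\int_{-\infty}^ye^{2y'}U'(y')^2\,dy' .$$
Then $0<q'\le C(1+y_+)$ and $q''+(2+2U''/U')q'=1$. Put $\kappa=L^{-4}$ and $U_\pm(y)=U(y\pm\kappa q(y))$. Substitution gives, for $y\le2L$,
$$U_\pm''+2U_\pm'+f_{b_0}(U_\pm)=\pm\kappa\,U'(y\pm\kappa q)\,\big[1+O(\kappa L^3)\big].$$
Here we used that $U''/U'$ has a bounded derivative, which decays exponentially as $y\to-\infty$.

Now $|U'|$ is comparable to $UV$, and $\nu\ll\kappa$. So a translate of $U_+$ is a supersolution of (12), and a translate of $U_-$ is a subsolution, whenever it moves at a speed much smaller than $\kappa$. The supersolution may be multiplied by $1+e^{-\Lambda^2}$, because $f_{b_0}(u)/u$ decreases for $u\ge\frac12$.

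On $x\le L$, from time $t_1/50$, we use the barriers
$$U_-(x-\Theta+3L^{-1/2}),\qquad(1+e^{-\Lambda^2})\,U_+(x-\Theta-3L^{-1/2}-d(t)).$$
The offset $d$ decreases linearly from $\Lambda^3$ to zero at time $t_1/10$, and then stays zero. It remains to check the ordering.

- At $x=L$ it follows from the definition of $\Theta$ and the tail of $U$, since $\kappa q=O(L^{-2})$ there.
- At the initial time, (13) and steepness put $\tilde u$ above the translate of $U$ that meets $\bar u(\cdot+\vartheta)$ at $x=L$. By (19), that translate lies above the lower barrier.
- At the initial time, the upper barrier exceeds 1 behind the front of $\bar u$. Ahead of that front it exceeds $\tilde u$, by (13) and steepness.

The comparison principle now gives (22).

The interior gradient estimate for bounded solutions of equations with quadratic gradient growth [17] gives $|\tilde u_x|\le C$. The right side of (12) is then at most $C\nu(|\tilde u_x|+\tilde u)$. Apply the linear interior estimate on unit cylinders to $\tilde u-U$ and to $\tilde u$. For $t\ge t_1/9$ this gives
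$$|u_x-U'|\le CL^{-1/2}U\quad(x\le L-1),\qquad\text{and, if }n=0,\quad|\psi|+|\psi_x|\lesssim t^{-1/2}\quad(\text{all }x).\tag{23}$$

*(vi) The boundary parameter.* In this step $n=0$. By (22) and (23), $P=2U(1+U)[1+O(L^{-1/2})]$ for $x\le L-1$. Beyond that point $P$ is negligible. We may thus replace $P$ by $\max(P,u)$.

Apply (16)–(18) on $[t/2,t]$, with $\mathfrak a=t^{-1/2}$ and $|g|/P\lesssim t^{-1/2}/N$. For $t\ge t_1/4$ and $|x|\le L$ we obtain
$$|W(t,x)|\lesssim t^{-1/2}\big[\sigma+(1+x_+)t^{-1/2}\big].\tag{24}$$
The source $S$ is negligible for $|x|>\Lambda$. By (22) and (24),
$$\int|S(s,x)|\,dx\lesssim s^{-1/2}(\sigma^2+s^{-1}).\tag{25}$$

To evaluate $\mathcal S(s)=\int S\,dx$, divide time at the points $s_i=t_1/2+iL$. For $s\in[s_i,s_{i+1}]$, centre $U$ and $V$ at $\Theta_i=\Theta(s_{i-1})$. Let $\Gamma_i$ solve
$$\partial_s\Gamma_i=\partial_x^2\Gamma_i-2U(1+U)\Gamma_i+V^2\xi_x,\qquad\Gamma_i(s_{i-1})=0 .$$
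Given the past at time $s_{i-1}$, this field is Gaussian, with variance $\int_0^{s-s_{i-1}}j_r(x-\Theta_i)\,dr$.

Two bounds control $j$. Since $V''\le2U(1+U)V$, we have $Q_rV\le V$, and hence $j_r\le\|\rho'\|_2^2V^2$. Next, with $\mathcal D=\partial+2U$, we have $(V^2F)'=V^2\mathcal DF$ and $\mathcal D^*\mathcal D=-\partial^2+2U(1+U)$. Therefore
$$\int_T^\infty j_r(x)\,dr\le\int_T^\infty\|\mathcal DQ_r(x,\cdot)\|_2^2\,dr=\tfrac12Q_{2T}(x,x)\le CT^{-1/2}.$$
Optimizing over $T$ gives $\int_0^\infty j_r\,dr\le C(\|\rho'\|_2V)^{2/3}$. It follows that
$$K\le C\|\rho'\|_2^{2/3},\qquad\mathbb E\int_{|x|\le\Lambda}U\Gamma_i^2\,dx=K+\tilde O(L^{-1/2}),\tag{26}$$
where the expectation is conditional on the past at $s_{i-1}$.

Because $e^xUV=e^{\Theta_i}V^2$, the difference $W-\sigma e^{\Theta_i}\Gamma_i$ solves an equation of the form (15). Its noise coefficients are $e^x(uv-UV)$ and $2e^x(u^2v-U^2V)$. By (22) and (23), we may take $\mathfrak a=L^{-1/2}s^{-1/2}$ for them on $x\le L-1$. Its extra source is $[2U(1+U)-P]\sigma e^{\Theta_i}\Gamma_i\lesssim P\sigma L^{-1/2}s^{-1/2}$. Its initial value obeys (24). So (16)–(18) give, for $|x|\le\Lambda$,
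$$W=\sigma e^{\Theta_i}\Gamma_i+\tilde O\big(s^{-1/2}[\sigma L^{-1/2}+s^{-1/2}]\big).$$
Insert this in (14), and use $e^{\Theta_i-x}V=U$ and $\int UV^4dx=\frac14$. We find
$$\mathcal S(s)=\frac{e^{\Theta_i}}N\Big[\frac\beta4-\frac{R(0)}2+4\int_{|x|\le\Lambda}U\Gamma_i^2\,dx\Big]+\tilde O\Big(s^{-1/2}\big[\sigma^2L^{-1/2}+L^{1/2}s^{-1}\big]\Big).\tag{27}$$
By (26), the conditional mean of the first bracket is $-A+\tilde O(L^{-1/2})$.

Now integrate (27) against $k_{t-s}(x,0)$, using $k_{t-s}(x,0)s^{-1/2}\le Cm_t(x)/\ell_s$. The centred parts of the blocks with even $i$ are martingale differences, and so are those with odd $i$. Their total is $\tilde O(\sigma^2L^{1/2}m_t(x))$ by Burkholder's inequality. Finally, $e^{\Theta_i}=\psi(s,L)[1+O(L^{-1/2})]$. Hence
$$\int_{t_1/2}^tk_{t-s}(x,0)\,\mathcal S(s)\,ds=-\frac AN\int_{t_1/2}^tk_{t-s}(x,0)\,\psi(s,L)\,ds+\tilde O\big(L^{-1/2}\omega_t(x)\big).\tag{28}$$

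*(vii) Closing the argument.* Write Duhamel's formula for $\Psi(t,x)+(-1)^n\Psi(t,-x)$ from time $t_1/2$, with $t\ge3t_1/4$ and $x\ge L$. We estimate its terms in turn.

- The initial data on $y\ge L$ give $\alpha m_t(x)+\tilde O(\omega_t/L)$, by (19).
- The initial data on $y\le L$ give $\tilde O\big((L/\sqrt{t_1})^{2n+1}\omega_t\big)$, by (22).
- The source for $n=1$, and $e^yJ$ for $n=0$, are $\lesssim s^{-\theta}$ and negligible for $|y|>\Lambda$. By (10) they give $\tilde O(\omega_t/L)$. So does replacing $k(x,y)$ by $k(x,0)$ in the term containing $S$.
- The noise on $y\le L$ gives $\tilde O(\sigma L^3\omega_t)$. Indeed, its coefficient is $\lesssim L^ns^{-\theta}$ and negligible for $y<-\Lambda$. Also $|k_{t-s}|\lesssim L^n\omega_t$ for $s\le t/2$, and $|k_{t-s}|s^{-\theta}\lesssim(t-s)^{-1/2}\omega_t$ for $s\ge t/2$.

Altogether,
$$\psi(t,x)=\alpha m_t(x)+\sigma\!\int_{t_1/2}^t\!\int_L^\infty\!k_{t-s}(x,y)\,\psi\,\xi\,dy\,ds+\mathbf 1_{n=0}\!\int_{t_1/2}^t\!k_{t-s}(x,0)\,\mathcal S\,ds+\tilde O\Big(\frac{\omega_t(x)}L\Big).\tag{29}$$

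We first improve (21). Divide (29) by $m_t(L)$ at $x=L$, and let $t$ vary by at most $L^4$. By (6) and (20), the stochastic term changes by $\tilde O(\sigma L)$. By (6) and (25), the term with $\mathcal S$ changes by $\tilde O(\sigma^2L^2+t_1^{-1/2})$. The factor $m_t(L)$ has relative variation $O(1/L)$. With the lower bound in (20), the left side of (21) is therefore $\tilde O(1/L)$.

We next improve (20). Substitute (28) into (29). The function $\alpha m_tz$ satisfies the resulting equation too. To see this, modify (7) as follows; the errors are relative to $m_t(x)$.

- Dropping the times $s<t_1/2$ costs $\tilde O(\sigma t_1^{1/4})$.
- Replacing $\eta$ by $\rho*\eta$ costs $\tilde O(\sigma)$, by the total variation bound on $\Pi$ and the Hölder continuity of $z$.
- Dropping $y<L$ costs $\tilde O(\sigma L^{1/2})$.
- Moving the boundary value from $0$ to $L$ costs $\tilde O(\sigma L^{1/2}+L^2/t_1)$.

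Thus $E=\psi-\alpha m_tz$ obeys the homogeneous linear equation, up to a forcing $\tilde O(L^{-1/2}\omega_t)$. By (19), $E$ itself obeys this bound for $t_1/2\le t\le t_1$. The forcing has polynomially bounded moments on $\{t\le T_*\}$, so its bound also holds in every $L^q$. Moreover,
$$\int_0^\infty k_{t-s}(x,y)^2\omega_s(y)^2dy\le\frac{C\omega_t(x)^2}{\ell_s},\qquad k_{t-s}(x,0)\,\omega_s(L)\le\frac{C\omega_t(x)}{\ell_s}.$$
The contraction of step (i) therefore applies to $\sup_{x\ge L}\|E\,\mathbf 1_{t\le T_*}\|_q/\omega_t(x)$. It bounds this quantity by $\tilde O(L^{-1/2})$, since $e^{\lambda_q\tau}\le N^\delta$ for $t\le t_2$. Inserting this bound in the equation for $E$ makes it uniform:
$$\psi(t,x)=\alpha m_t(x)\,z(t,x)+\tilde O\big(L^{-1/2}\omega_t(x)\big)\qquad(t_1\le t\le T_*,\ L\le x\le N^3).\tag{30}$$

For small $\delta$, (9) and (30) improve (20) strictly. So none of (11), (20) and (21) can fail first, and $T_*=t_2$ outside a negligible event.

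By (22), $x_f(t)=2t+\Theta(t)+\int(U-\mathbf 1_{y<0})\,dy+O(L^{-1/2})$. By (9) and (30),
$$\Theta(t)=-\theta\ln t+\text{const}+\ln z(t,0)+\tilde O(L^{-1/2}).$$
Since $L^{-1/2}=N^{-1/40}$, this proves (5). The $L^q$ statement follows from (8) and the crude bound $\|x_f(t)\|_q\le C_q(1+t)$, which comes from $\mathbb E u\le e^{Ct}\,p_t*u(0,\cdot)$ in the laboratory frame. ∎

We now read off the consequences, beginning with early times. For small $\tau$, (7) and (8) show that $h(\tau)$ equals the Gaussian variable $\sigma\iint\Pi_s^{t,0}\eta$ up to $O(\tau^{1/2})$ in $L^2$. One has $\|\Pi_s^{t,0}\|_2^2=3/(4\sqrt\pi\,\ell_s)$ for $n=1$ and $1/(\sqrt\pi\,\ell_s)$ for $n=0$. Also $\int_0^tds/\ell_s=\pi\sqrt{t/2}$. Hence, for $N^{2-1/13}\le t\ll N^2$, the front position is asymptotically Gaussian, with
$$\Delta^2\simeq\tfrac34\sqrt{\pi\tau}\quad(n=1),\qquad\qquad\Delta^2\simeq\sqrt{\pi\tau}\quad(n=0).\tag{31}$$
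This is the short-time regime of the half-line KPZ equation, studied in [12].

For $D=\bar a=1$, the first formula reads $\Delta^2\simeq\frac32\sqrt{\pi/2}\;\varepsilon\sqrt t$. The prediction of [8] is $3\varepsilon\sqrt{t/\pi}$. The exponent $1/4$ is thus correct in this range, but the variance is larger by $\pi/\sqrt8$. The reason is that the solvability formula weights the noise by the square of the current profile. The true weight $\Pi$ is the product of a forward and a backward solution.

For late times we use the theorem of Imamura, Mucciconi and Sasamoto [13] on the Robin problem with a point source. For $A\ge-\frac12$, the variable $[\ln Z(\tau,0)+\tau/24]/\tau^{1/3}$ converges in law to a fixed multiple of a Tracy–Widom variable. The law is GSE for $A>-\frac12$ and GOE for $A=-\frac12$. For $A<-\frac12$, the centred fluctuations are Gaussian and of order $\tau^{1/2}$.

For the Dirichlet problem the GSE law was obtained by replicas [12]. It can also be deduced from [13], as follows. Call a positive random function of $\tau$ *of GSE type* if its logarithm has the GSE limit just stated. Let $Z$ be the Dirichlet solution.

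By Parekh's identity [18, Theorem 1.1] and time reversal, the Robin boundary value has the law of a constant times $\int_0^\infty e^{B(X)-(A+1/2)X}Z(\tau,X)\,dX$, with $B$ an independent Brownian motion. Since $\sup(|B(X)|-X/4)<\infty$, the integral $I_c=\int e^{-cX}Z\,dX$ is of GSE type for every $c\ge1$.

Put $I=\int Xe^{-2X}Z\,dX$. Then $I\le I_1$, and the conditional mean of $I_2(\tau+1)$ given the past at $\tau$ is at most $CI(\tau)$. So $I$ is of GSE type, and $\ln(I_1/I)=o(\tau^{1/3})$ in probability. Choose $s\to\infty$ with $s=o(\tau^{1/3})$ such that $I_1/I\le e^{s/4}$ at time $\tau-s$, with probability tending to 1. On that event, at least half of $I(\tau-s)$ comes from $X\le s$. Now
$$\partial_XZ(\tau,0)=\int_0^\infty Z(\tau-s,X)\,Z^*(s,X)\,dX,$$
where $Z^*$ is an independent copy of $Z$. The conditional mean of this integral is at most $e^{Cs}I_1(\tau-s)$. Restricting to $X\le s$, and using Jensen's inequality with (8), bounds its logarithm below by $\ln I(\tau-s)-O(s)$ in probability. Hence $e^{h(\tau)}$ is of GSE type.

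Combining these facts with (5), for fixed $\beta$ and $\rho$, gives the fluctuations of $x_f$ when $N^2\ll t\le N^2\sqrt{\ln N}$:

| Regime | Scale | Limit law |
|---|---|---|
| $b_0<2$, or $b_0=2$ and $\beta<\beta_c$ | $\tau^{1/3}$ | Tracy–Widom GSE |
| $b_0=2$ and $\beta=\beta_c$ | $\tau^{1/3}$ | Tracy–Widom GOE |
| $b_0=2$ and $\beta>\beta_c$ | $\tau^{1/2}$ | Gaussian |

Here $\beta_c=2+2R(0)-16K$ is the value at which $A=-\frac12$. By Fatou's lemma, $\Delta\ge c\tau^{1/3}$ for pulled fronts in this range, so the $t^{1/4}$ law ends at $t\sim D/\varepsilon^2$. The exponent $0.29$ measured in [8] lies between $1/4$ and $1/3$, although the noise used there is too strong for our theorem to apply.

In the variables of (1), and to first order in $\varepsilon$, the threshold is
$$\bar a_c=\frac12-3\varepsilon\,\mathcal C(0)-\varepsilon\,\frac{1-8K}{\sqrt{2D}} .\tag{32}$$
The noise-renormalized deterministic equation used in [10] would put it at $\beta=0$, that is, at $\frac12-2\varepsilon\mathcal C(0)$. The correction is of the same order in $\varepsilon$ as that shift. It persists for long correlation lengths, where $R(0)\to0$ and, by (26), $K\to0$, so that $\beta_c\to2$. In that limit it is Kardar's depinning effect [11]: fluctuations in the leading edge detach a weakly pushed front from its own interior.

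We end with the limits of the result. It concerns weak noise and times up to $\varepsilon^{-2}\sqrt{\ln(1/\varepsilon)}$, and (32) refers to this range. We make no claim about $t\to\infty$ at fixed $\varepsilon$. The exponent $1/50$ and the lower end of the range in (31) have not been optimized.

---

[1] R. A. Fisher, Ann. Eugenics **7**, 355 (1937); A. Kolmogorov, I. Petrovsky and N. Piscounov, Bull. Univ. Moscou A **1**, 1 (1937).

[2] W. van Saarloos, Phys. Rep. **386**, 29 (2003).

[3] M. Bramson, Mem. Amer. Math. Soc. **44**, no. 285 (1983).

[4] T. Giletti, *Monostable pulled fronts and logarithmic drifts*, NoDEA **29** (2022).

[5] J. An, C. Henderson and L. Ryzhik, arXiv:2208.02880. For decay estimates on the deterministic shape defect, see also their arXiv:2307.09523.

[6] B. Derrida, arXiv:2211.07537.

[7] J. Armero, J. Casademunt, L. Ramírez-Piscina and J. M. Sancho, Phys. Rev. E **58**, 5494 (1998); A. Rocco, J. Casademunt, U. Ebert and W. van Saarloos, arXiv:cond-mat/0106081.

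[8] A. Rocco, U. Ebert and W. van Saarloos, arXiv:cond-mat/0004102.

[9] G. Tripathy, A. Rocco, J. Casademunt and W. van Saarloos, arXiv:cond-mat/0102250.

[10] A. Rocco, L. Ramírez-Piscina and J. Casademunt, arXiv:cond-mat/0201108.

[11] M. Kardar, Phys. Rev. Lett. **55**, 2235 (1985).

[12] T. Gueudré and P. Le Doussal, EPL **100**, 26006 (2012); A. Krajenbrink and P. Le Doussal, SciPost Phys. **5**, 032 (2018) and **8**, 035 (2020).

[13] T. Imamura, M. Mucciconi and T. Sasamoto, arXiv:2204.08420. The case $A=-\frac12$ is due to G. Barraquand, A. Borodin, I. Corwin and M. Wheeler, Duke Math. J. **167**, 2457 (2018).

[14] I. Corwin and H. Shen, Comm. Pure Appl. Math. **71**, 2065 (2018); K. Yang, arXiv:2609.40352.

[15] A. Ehrhard, Math. Scand. **53**, 281 (1983); G. Paouris and P. Valettas, Ann. Probab. **46**, 1441 (2018).

[16] F. Hamel, J. Nolen, J.-M. Roquejoffre and L. Ryzhik, Netw. Heterog. Media **8**, 275 (2013).

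[17] O. A. Ladyženskaja, V. A. Solonnikov and N. N. Ural'ceva, *Linear and Quasi-linear Equations of Parabolic Type* (AMS, 1968), Chap. V.

[18] S. Parekh, Electron. J. Probab. **27**, no. 45 (2022).
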